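# How Many Errors Can Principal Component Pursuit Correct?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fixed low-rank matrix is corrupted at random locations by errors of arbitrary magnitudes and arbitrary fixed signs. Candès, Li, Ma and Wright proved that a convex program recovers it exactly if the rank is $O(n/\log^2 n)$ and the fraction of errors is a small constant. We determine the exact phase diagram in this model, with rank allowed to be proportional to $n$. We exhibit an explicit scalar quantity such that, when it is positive, every sufficiently incoherent matrix is recovered under every sign pattern, and when it is negative, an explicit such matrix is not. The only randomness is in the locations of the corrupted or missing entries. For several classes of instances the formula gives the threshold of each individual instance, and it shows that the threshold depends on the signs. It also shows that deterministic matrices of linear rank can be completed down to the threshold known for Gaussian measurements.

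## 1 Introduction

### 1.1 Motivation

Let $L_0=U\Sigma V^*$ be an $n\times n$ matrix of rank $r$ that is incoherent with parameter $\mu$:

$$\max_i\|U^*e_i\|^2\le\frac{\mu r}{n},\qquad \max_i\|V^*e_i\|^2\le\frac{\mu r}{n},\qquad n\|UV^*\|_\infty^2\le\frac{\mu r}{n}. \tag{1.1}$$

We see some or all entries of $M=L_0+S_0$. Principal Component Pursuit (PCP) solves

$$\text{minimize}\quad \|L\|_*+\lambda\|\mathcal P_{\rm obs}(M-L)\|_1,\qquad \lambda=\kappa/\sqrt n. \tag{1.2}$$

We call PCP *exact* if $L_0$ is the unique minimizer. The main theorem of [1] says that PCP with $\kappa=1$ is exact with high probability when $\mu r/n\le\rho_r/\log^2 n$ and a random fraction $\rho\le\rho_s$ of the entries is corrupted. Its strength is that $L_0$ and the signs of the errors are deterministic.

The experiments in [1] show much more. Recovery persists at ranks proportional to $n$ and stops along a sharp curve, which moves when the signs change. The authors point out that explaining their diagrams may need a finer analysis of where the method breaks down. This paper gives such an analysis, keeping $L_0$ and the signs deterministic.

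### 1.2 Which instances can be separated?

Fix $L_0$ and a sign pattern $s\in\{\pm1\}^{n\times n}$. Each position $e=(i,j)$ independently receives a state $\omega_e$:

| state $\omega$ | probability | meaning | $\mathcal K_\omega$ |
|---|---|---|---|
| clean | $\pi_0>0$ | $(S_0)_e=0$ | $[-\kappa,\kappa]$ |
| $+$ | $\pi_+$ | error of sign $s_e$ | $\{\kappa\}$ |
| $-$ | $\pi_-$ | error of sign $-s_e$ | $\{-\kappa\}$ |
| missing | $\pi_m$ | not observed | $\{0\}$ |

The probabilities and $\kappa$ do not depend on $n$, and the error magnitudes are arbitrary. The Bernoulli model of [1] is $\pi_+=\rho$, $\pi_0=1-\rho$. Random signs correspond to $\pi_+=\pi_-$.

At linear rank, (1.1) alone is not enough. The Kronecker product of a Hadamard matrix with the $2\times2$ all-ones matrix has $\mu=1$, but its column space contains vectors with two nonzero entries. In some column both entries will be corrupted, and the decomposition is then ambiguous. We therefore assume that, for some constant $\nu$, both $A=UU^*-\frac rnI$ and $A=VV^*-\frac rnI$ obey

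$$\sum_{k\in S}A_{ik}^2\le\nu\Big(\frac{|S|}{n}+\frac1{\log^2n}\Big)\qquad\text{for all } i\in[n],\ S\subset[n]. \tag{1.3}$$

This holds automatically when $\mu r=O(n/\log^2n)$, so it holds for every matrix covered by [1]. At any rank it follows from the strong incoherence condition $\|A\|_\infty=O(\sqrt r/n)$ of Candès and Tao [2]. The value of $\nu$ does not affect the threshold.

### 1.3 Main result

Let $g$ be standard normal and independent of the state $\omega$. Let $x$ have the quarter-circle density $\sqrt{4-x^2}/\pi$ on $[0,2]$, so that $\mathbb Ex^2=1$. For $\alpha\in[0,1)$, put $\beta=1-\alpha$ and

$$\Delta(\alpha,w)=\max_{y,\psi}\ \Big\{(\mathbb E\,gy)^2+\beta^3(\mathbb E\,x\psi(x))^2-\max\big(\operatorname{Var}y,\ \beta\,\mathbb E\psi(x)^2\big)\Big\}. \tag{1.4}$$

The maximum is over functions $y(g,\omega)\in\mathcal K_\omega$ with $\mathbb Ey=w$, and functions $\psi$ with $|\psi|\le1$. We set $\Delta=-\infty$ if no such $y$ exists. By weak compactness, the maximum is attained and $\Delta$ is upper semicontinuous.

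Statements below concern sequences of instances with $n\to\infty$. "With high probability" means with probability tending to one.

**Theorem 1.1.** *Let $\alpha\in[0,1)$ and $\pi_+\ge\pi_-$.*

*(a) If $\Delta(\alpha,-\sqrt\alpha)>0$, then PCP is exact with high probability for every sign pattern and every $L_0$ obeying (1.1) and (1.3) with $\limsup\mu r/n\le\alpha$.*

*(b) If $\Delta(\alpha,-\sqrt\alpha)<0$, then there are such matrices, with $\mu=1$, and sign patterns for which $L_0$ is, with high probability, not a minimizer.*

In the model of [1], $\Delta(\alpha,-\sqrt\alpha)$ is positive for $\rho$ below a value $\rho_*(\alpha)$ and negative above it (see the Appendix). The two conditions of [1] are thus replaced by the single optimal condition

$$\rho<\rho_*(\alpha),\qquad \alpha=\limsup\mu r/n .$$

For $\kappa=1$ we have $\rho_*(\alpha)>0$ for every $\alpha<1$.

To evaluate (1.4), one can take $y$ clipped affine in $g$ on the clean state and $\psi(x)=\min(x/t,1)$, since these functions and their limits maximize correlation under the moment constraints. Numerical evaluation with $\kappa=1$ gives $\rho_*(0)\approx0.37$ and $\rho_*(0.05)\approx0.24$. No proof uses these numbers.

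The formula also gives thresholds of individual instances. Write $W=\sqrt n\,UV^*$, $P=I-UU^*$ and $P'=I-VV^*$.

**Theorem 1.2.** *Suppose that $L_0$ obeys (1.3), $r/n\to\alpha\in[0,1)$, and $\max_e|s_eW_e-w|\to0$.*

*(a) If $\Delta(\alpha,w)>0$, then PCP is exact with high probability.*

*(b) If $\Delta(\alpha,w)<0$ and $\|PsP'\|_*=o(n^{3/2})$, then with high probability $L_0$ is not a minimizer.*

Here are two cases in which both parts apply.

- **Every matrix covered by [1].** Here $\alpha=w=0$. Each sign pattern of rank $o(n)$, for instance all errors positive, has threshold exactly $\rho_*(0)$. With random signs we may take $s\equiv1$, and the threshold for $\kappa=1$ is about $0.55$.
- **Every matrix of linear rank obeying (1.3) with $\mu=1$.** Here $|W_e|=\sqrt{r/n}$ for all $e$. Taking $s=\pm\operatorname{sgn}W$ gives the thresholds for errors aligned with $UV^*$, opposed to it, or of random sign, with or without missing entries.

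### 1.4 Connections with prior work and innovations

For deterministic $L_0$, the guarantees of [1] were extended to dense random-sign errors in [3] and to erasures in [4, 5]. Deterministic supports are treated in [6, 7]. For matrix completion, the optimal order $\mu rn\log n$ under standard incoherence was recently established in [8, 9]. With a constant fraction of entries corrupted or missing, all these results require $\mu r/n\to0$, and none locates the transition.

Exact transitions are known for Gaussian measurements, and for demixing after one component undergoes a uniformly random rotation of $\mathbb R^{n\times n}$ [10, 11, 12]. The rotation erases the signs, so those formulas cannot describe the model of [1]. For example, when $\alpha=0$ and $\rho>1/2$, constant signs give $\Delta=-\infty$ for every $\kappa$, while random signs give $\Delta>0$ for small $\kappa$.

Our certificate comes from alternating two divergence-free maps, as in orthogonal and vector approximate message passing [13, 14]. Universality results for related iterations with structured linear maps include [15, 16]. For a denoising iteration that alternates entrywise and spectral maps, Gaussian equivalence is conjectured in [17]. The closest rigorous constructions we know are those for the Lovász number of a random graph [18] and for ellipsoid fitting [19]. They alternate a spectral function with a centered affine correction, on fully random inputs. Our repeated truncation in Section 3.3 is in the spirit of [20].

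The proof has three new ingredients. First, an averaging identity makes convergence of the iteration unnecessary, so one sample can be reused where the golfing scheme [21] splits it. Second, the scalar condition needed by the iteration defines a self-dual cone, so the same construction proves both success and failure. Third, we turn a certificate that is correct at most entries into a proof of exact recovery, with no randomness in $U$ or $V$.

### 1.5 Implications for matrix completion

For $\alpha\in(0,1)$, the threshold for nuclear norm recovery of rank $\alpha n$ from $pn^2$ Gaussian measurements [11, 12] can be written as

$$p_*(\alpha)=1-\max_{|\psi|\le1}\frac{\beta^3(\mathbb E\,x\psi)^2}{\alpha+\beta\,\mathbb E\psi^2}.$$

**Corollary 1.3.** *Let $L_0$ obey (1.1) and (1.3) with $\limsup\mu r/n\le\alpha$. If entries are observed independently with probability $p>p_*(\alpha)$, then with high probability $L_0$ is the unique completion of minimum nuclear norm.*

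**Proof.** Take the maximizing $\psi$, and put $b^2=\beta^3(\mathbb Ex\psi)^2$ and $q=\alpha+\beta\mathbb E\psi^2$. Then $pq>q-b^2\ge\alpha$. Let $a^2=pq-\alpha$, and set $y=(ag-\sqrt\alpha)/p$ on the clean state. The bracket in (1.4) equals $b^2-(1-p)q>0$. Truncating $g$ symmetrically gives $\Delta>0$ for large $\kappa$, and exactness of (1.2) implies the claim. ∎

### 1.6 Notation and organization

For a matrix, $\|\cdot\|$ is the operator norm, and $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise norms. A *line* is a row or a column. We write $\mathcal P_{T^\perp}X=PXP'$ and $\mathcal P_T=\mathrm{Id}-\mathcal P_{T^\perp}$, with ranges $T^\perp$ and $T$. Odd functions act on matrices through their singular values. Passing to subsequences, we assume in the lemmas that (1.3) holds and $r/n\to\alpha$. We put $\theta=1-\beta^2$.

A *field* is a random vector or matrix that is a Lipschitz function of a standard Gaussian vector, in Euclidean or Frobenius norm, with a constant independent of $n$. We write $\dot Z=Z-\mathbb EZ$. A statement about $N$ indices holds for *typical* $e$ if it holds uniformly outside a deterministic set of $o(N)$ indices.

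Section 2 derives recovery from four lemmas, which are proved in Section 3. Section 4 proves failure.

## 2 Architecture of the Proof

### 2.1 Optimality conditions

Let $\ell_e(h)=\max\{-yh:\ y\in s_e\mathcal K_{\omega_e}\}$. The directional derivative of (1.2) at $L_0$, multiplied by $\sqrt n$, is

$$\mathcal D(H)=\langle W,H\rangle+\sqrt n\,\|PHP'\|_*+\sum_e\ell_e(H_e). \tag{2.1}$$

PCP is exact if $\mathcal D(H)>0$ for all $H\ne0$.

We generate the states from independent standard Gaussian vectors $z_e\in\mathbb R^2$. Cut the real line into consecutive intervals labelled $+$, clean, missing, clean, $-$, with the appropriate Gaussian measures, splitting the clean mass equally. The first coordinate of $z_e$ determines $\omega_e$. The second is used only in Section 3.5.

### 2.2 Matched rules

Consider the Hilbert space of pairs $\phi=(c,\psi)$, where $c\in\mathbb R$, with

$$\|\phi\|^2=\theta c^2+\beta\,\mathbb E\psi(x)^2.$$

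(When $\theta=0$ we take $c=0$.) The vector $\gamma=(1,\sqrt\beta x)$ has norm one. Put

$$b=\langle\phi,\gamma\rangle=\theta c+\beta^{3/2}\,\mathbb Ex\psi,\qquad a_0=(\|\phi\|^2-b^2)^{1/2}.$$

We call $\phi$ a *spectral rule* if $b>0$ and $\psi$ is odd, smooth and compactly supported. It defines a map on $\mathbb R^N$, $N=n^2$:

$$\Psi(X)=\frac cb\,\mathcal P_TX+\sqrt n\,\psi\Big(\frac{PXP'}{b\sqrt{\beta n}}\Big). \tag{2.2}$$

*Entry rules* are functions $f_e(g,z)$ that are $C^2$ in $z$ and are bounded, together with these derivatives, uniformly in $e$ and $n$. Write $m_e=\mathbb Ef_e$. The entry rules are *matched* to $\phi$ if, for a constant $a$,

$$\mathbb E\,gf_e=a>a_0,\qquad \operatorname{Var}f_e\le a^2+b^2\qquad\text{for all } e. \tag{2.3}$$

We also need a vector version, in which

$$N=n,\qquad \Psi(X)=P'X/\beta\ \text{ or }\ PX/\beta,\qquad a_0^2=\alpha b^2/\beta. \tag{2.4}$$

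### 2.3 Dual certification via a telescoping scheme

Assume (2.3), and define

$$\tilde f_e(u,z)=\mathbb E_g\, f_e\Big(\big(u+\sqrt{a^2-a_0^2}\,g\big)/a,\ z\Big).$$

This function is bounded with bounded first and second derivatives. If $u\sim N(0,a_0^2)$, then integration by parts and Jensen's inequality give

$$\mathbb E\tilde f_e=m_e,\qquad \mathbb E\,\partial_u\tilde f_e=1,\qquad \operatorname{Var}(\tilde f_e-u)\le\operatorname{Var}(f_e-ag)\le b^2. \tag{2.5}$$

Let $b_e^2=b^2-\operatorname{Var}(\tilde f_e-u)$. Attach to each index an independent standard Gaussian vector $\xi_e=(z_e,g_e^0,g_e^1,G_e)$. Starting from $R^1=a_0g^0$, iterate

$$\begin{aligned}
y_e^t&=\tilde f_e(R_e^t,z_e), & X_e^t&=\dot y_e^t-R_e^t+(-1)^tb_eg_e^1,\\
Y^t&=\Psi(X^t), & R^{t+1}&=\dot Y^t-X^t.
\end{aligned}$$

These are fields with Lipschitz constants at most $C^t$, and $X^t$ and $R^t$ are centered. Let $\bar y$ and $\bar Y$ be the averages over $1\le t\le t_0$, with $t_0$ even. The differences telescope:

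$$(\bar y-\mathbb E\bar y)-(\bar Y-\mathbb E\bar Y)=\frac{R^1-R^{t_0+1}}{t_0}. \tag{2.6}$$

By convexity, $\bar y$ inherits the constraints obeyed by the entry rules, and $\bar Y$ those obeyed by the spectral rule.

### 2.4 Key lemmas

The first lemma controls the iterates at typical entries.

**Lemma 2.1.** *Fix $t$. In both the matrix and the vector scheme:*

*(a) for typical $e$, the pair $(R_e^t,z_e)$ converges in law to $(a_0g,z)$, with $g$ and $z$ independent;*

*(b) $\|\mathbb EY^t\|_F=o(\sqrt N)$.*

*Moreover, $\sqrt n\,\mathbb E\|PY^tP'\|_*=(\beta\mathbb E|\psi|+o(1))n^2$ in the matrix scheme, and $\mathbb E\|Y^t\|^2=(b^2/\beta+o(1))n$ in the vector scheme.*

Since the lemma holds for every sequence of rules, it is uniform over rules obeying the same bounds.

The second lemma absorbs a residual whose large entries are rare. Let

$$\mathcal B=\{Z_1+Z_2:\ \|Z_1\|_\infty\le1,\ Z_2\in T^\perp,\ \|Z_2\|\le\sqrt n\}.$$

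**Lemma 2.2.** *There is $c_0=c_0(\alpha,\nu)>0$ with the following property. Fix $K\ge1$. Let $Z$ be a centered $K$-Lipschitz matrix field such that, on every line, the average of $\mathbb E(|Z_e|-1)_+^2$ is at most $\sigma^2$, where $\sigma\le c_0K^{-4}$. Then $Z\in9\mathcal B$ with high probability, uniformly in $Z$.*

Together these give a certificate that is accurate at every entry.

**Lemma 2.3.** *Let $f_e$ be entry rules matched to a spectral rule $(0,\psi)$, and let $\eta>0$. With high probability there are matrices $y$ and $Y\in T^\perp$ such that each $y_e$ lies in the closed convex hull of $f_e(\mathbb R,z_e)$, and*

$$\|Y\|\le(\|\psi\|_\infty+\eta)\sqrt n,\qquad \|y-m-Y\|_\infty\le\eta.$$

The last lemma makes the remaining error harmless.

**Lemma 2.4.** *Let $\Gamma$ contain each position independently with probability $p>\theta$. For every $\epsilon>0$ there is $C_\epsilon$ such that, with probability at least $1-\epsilon-o(1)$,*

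$$\|H\|_1\le C_\epsilon\big(\|\mathcal P_\Gamma H\|_1+\sqrt n\,\|PHP'\|_*\big)\qquad\text{for all } H.$$

### 2.5 Proof of Theorems 1.1(a) and 1.2(a)

Take $(y,\psi)$ with positive value in (1.4). After reflections, $a=\mathbb Egy$ and $b=\beta^{3/2}\mathbb Ex\psi$ are nonnegative. Cauchy–Schwarz gives

$$a^2\le\pi_0\operatorname{Var}y,\qquad b^2\le\beta^2\cdot\beta\mathbb E\psi^2.$$

Hence $a,b>0$ and $\pi_0>\theta$.

Shrink $y$ slightly toward $\mathbb E[y\mid\omega]$, and shrink and approximate $\psi$. We may then assume, for some $\delta>0$, that $|y|\le\kappa-\delta$ on the clean state and that $(0,\psi)$ is a spectral rule with $\|\psi\|_\infty\le1-\delta$.

Theorem 1.1 needs two more observations. First, suppose that $r/n\to1-\beta'$ with $\beta'\ge\beta$. Replacing $(\beta,\psi)$ by $(\beta',\sqrt{\beta/\beta'}\,\psi)$ preserves $\beta\mathbb E\psi^2$ and does not decrease $b$.

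Second, the rule $y$ with mean $-\sqrt\alpha$ yields a rule $y_w$ for every mean $|w|\le\sqrt\alpha$. The required conditional mean on the clean state is

$$c(w)=\big(w-\kappa(\pi_+-\pi_-)\big)/\pi_0,$$

and $|c(w)|\le|c(-\sqrt\alpha)|$. On that state, let $y_w$ be a convex combination of $y(g)$ and $-y(-g)$ with mean $c(w)$. This preserves $a$ and the margin $\delta$, and does not increase the conditional variance. The remaining part of the variance is

$$\kappa^2(\pi_++\pi_-)+\pi_0c(w)^2-w^2,$$

which is largest at $w=-\sqrt\alpha$.

In either theorem, we now have rules $y_{w_e}$ with $\max_e|w_e-s_eW_e|\to0$ that satisfy the inequalities in (2.3) with uniform slack.

Fix a compact set $O$ in the interior of the clean intervals with Gaussian measure greater than $\theta$. Let $\Gamma$ be the set of $e$ for which the first coordinate of $z_e$ lies in $O$. Fix $\epsilon>0$, take $C_\epsilon$ from Lemma 2.4, and choose $0<\eta<\delta/(1+2C_\epsilon)$. Set

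$$f_e(g,z)=s_e\sum_\omega\chi_\omega(z)\,y_{w_e}(s_eg,\omega).$$

Here $(\chi_\omega)$ is a smooth partition of unity that agrees with the state indicators except on short subintervals of the clean set, disjoint from $O$. If these subintervals are short enough, the $f_e$ are matched to $(0,\psi)$, and $\|m-W\|_\infty\le\eta$ for large $n$.

Lemma 2.3 now gives $y_e\in s_e\mathcal K_{\omega_e}$ with $|y_e|\le\kappa-\delta$ on $\Gamma$. Therefore

$$\begin{aligned}\mathcal D(H)&\ge\langle W-y,H\rangle+\sqrt n\|PHP'\|_*+\delta\|\mathcal P_\Gamma H\|_1\\
&\ge(\delta-\eta)\big(\sqrt n\|PHP'\|_*+\|\mathcal P_\Gamma H\|_1\big)-2\eta\|H\|_1.\end{aligned}$$

With probability at least $1-\epsilon-o(1)$, this is positive for all $H\ne0$. Since $\epsilon$ is arbitrary, the proof is complete. ∎

## 3 Proofs of Dual Certification

### 3.1 Preliminaries

We use Gaussian concentration and the Gaussian Poincaré inequality, including Pisier's form [22]:

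$$\|\varphi-\mathbb E\varphi\|_{L^p}\le C\sqrt p\,\big\|\,\|\nabla\varphi\|\,\big\|_{L^p},\qquad p\ge2. \tag{3.1}$$

By concentration and a net argument, a centered matrix field has operator norm $O(\sqrt n)$ in every $L^p$.

We also use Chatterjee's second-order Poincaré inequality [23]. If $\varphi$ is a $C^2$ function of a standard Gaussian vector with variance $v>0$, its total variation distance from the normal law with the same mean and variance is at most

$$2\sqrt5\,v^{-1}(\mathbb E\|\nabla\varphi\|^4)^{1/4}(\mathbb E\|\nabla^2\varphi\|^4)^{1/4}. \tag{3.2}$$

Finally, put $F=\Psi-\mathrm{Id}$. Its Jacobian is bounded, and for $k\ge2$,

$$|\langle C_0,\nabla^kF(X)[C_1,\dots,C_k]\rangle|\le C\,n^{-(k-1)/2}\prod_{i=0}^k\|C_i\|_{(i)}, \tag{3.3}$$

where any two of the norms are Frobenius norms and the others are operator norms. To see this, pass to the symmetric dilation $A$, write $\psi(A)=\int\hat\psi(u)e^{iuA}\,du$, differentiate by Duhamel's formula, and apply Hölder's inequality to the trace.

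### 3.2 Proof of Lemma 2.1

Call a random quantity *bounded* if it is $O(1)$ in every $L^p$, and *small* if it is $o(1)$ in every $L^p$. Let $A$ be a random matrix with $N$ rows $A_e$. Derivatives are taken with respect to $\xi$.

- $A$ has *slow rows* if $\|A_e\|_2$ is bounded uniformly in $e$, and $\|\nabla A_e\|$ is small for typical $e$.
- $A$ is *thin* if, in addition, $\|A_e\|_\infty$ is small for typical $e$.
- A square matrix $A$ is *tame* if $\|A\|$ is bounded and $\sup_{\|h\|=1}\|\partial_hA\|$ is small.

Below, $D$ denotes a diagonal matrix whose diagonal is a field with uniformly bounded entries. We need five facts.

**(i) If $A$ has slow rows and $\mathbb EA$ is thin, then $A$ is thin.** Put $u=\dot A_e$. Applying Poincaré's inequality to $u_k$ and to $u_k^2$ gives

$$\sum_k\mathbb Eu_k^4\le\mathbb E\|u\|^2\,\mathbb E\|\nabla u\|^2+4\,\mathbb E\big(\|u\|^2\|\nabla u\|^2\big),$$

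which tends to zero for typical $e$.

**(ii) A deterministic square matrix $A$ of bounded norm is thin if and only if $\operatorname{tr}(\mathcal SA)=o(N)$ for all signed partial permutation matrices $\mathcal S$.** Necessity is clear. Conversely, suppose that $\epsilon N$ rows have an entry larger than $\epsilon$ in modulus. Each column has $O(\epsilon^{-2})$ such entries, so $c\epsilon^3N$ of them lie in distinct rows and columns. These define $\mathcal S$.

**(iii) If $A$ is thin and $J$ is tame, then $AD$ is thin and $ADJ$ has slow rows.** Use the product rule and $\|A_e\,\partial_hD\|_2\le C\|A_e\|_\infty\|h\|$.

**(iv) If $J$ is tame, $B$ has bounded norm and slow rows, and $\mathbb ED_{kk}\to0$ for typical $k$, then $\mathbb E[JDB]$ is thin.** Indeed,

$$\operatorname{tr}(\mathcal SJDB)=\sum_kD_{kk}\langle B_k,\mathcal SJe_k\rangle.$$

For typical $k$, the inner product has variance $o(1)$ by Poincaré's inequality. The expected trace is therefore $o(N)$, and (ii) applies.

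**(v) Finitely many typical coordinates of centered random vectors with thin Jacobians are asymptotically jointly Gaussian, and asymptotically independent of any bounded number of coordinates of $\xi$.** Apply (3.2) to linear combinations, and note that $\operatorname{Cov}(\varphi,\xi_k)=\mathbb E\partial_k\varphi$. Moments converge too, by (3.1).

**The induction.** Put

$$J_t=(\nabla F)(X^t),\qquad D_t=\operatorname{diag}\big(\partial_u\tilde f_e(R_e^t,z_e)-1\big),\qquad B_{t,k}=J_tD_tJ_{t-1}\cdots D_{k+1}J_k.$$

Each $J_t$ is tame by (3.3). The chain rule gives

$$\nabla X^t=\Lambda_t+\sum_{k<t}D_tB_{t-1,k}\Lambda_k,\qquad \nabla R^{t+1}=\sum_{k\le t}B_{t,k}\Lambda_k.$$

Row $e$ of $\Lambda_k$ holds the explicit derivatives of $X_e^k$ with respect to $\xi_e$, including the dependence on $g_e^0$ when $k=1$. Thus $\Lambda_k$ consists of five diagonal blocks of the type $D$.

We prove by induction on $t$ that

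$$B_{t-1,k}\ \ (k<t)\quad\text{and}\quad\operatorname{Cov}(R^t)-a_0^2I\quad\text{are thin.} \tag{3.4}$$

This is trivial for $t=1$. Assume it for $t$. Then (iii), (v) and (2.5) give part (a), and also, for typical $e$ and $e'$,

$$\mathbb E(D_t)_{ee}\to0,\qquad \operatorname{Cov}(X_e^t,X_{e'}^t)-b^2\mathbf 1_{e=e'}\to0. \tag{3.5}$$

Downward induction on $k$, using (iii) and (i), also shows:

$$\text{if $A$ and all $\mathbb E[AD_tB_{t-1,k}]$ are thin, then all $AD_tB_{t-1,k}$ and $A\nabla X^t$ are thin.} \tag{3.6}$$

**Comparison with a Gaussian input.** Let

$$X(\tau)=\cos\tau\,X^t+\sin\tau\,bG,\qquad X'=\frac{d}{d\tau}X(\tau).$$

Let $\Theta$ be a smooth function whose Hessian $\mathcal M$ at $X(\tau)$ is tame. We claim that

$$\mathbb E\langle X',(\nabla\Theta)(X(\tau))\rangle=o(N). \tag{3.7}$$

Let $\mathcal M_\epsilon$ keep only those entries of $\mathbb E\mathcal M$ that exceed $\epsilon$ in modulus. For fixed $\epsilon$, it has boundedly many nonzero entries in each line, and hence bounded norm. By (iv), each $\mathbb E[(\mathcal M-\mathcal M_\epsilon)D_tB_{t-1,k}]$ is thin. By (3.5),

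$$\mathbb E\langle X',\mathcal M_\epsilon X(\tau)\rangle=\sin\tau\cos\tau\,\langle\mathcal M_\epsilon,\ b^2I-\operatorname{Cov}X^t\rangle=o(N).$$

Both statements persist if $\epsilon\to0$ slowly enough. Here the rows of $\mathcal M-\mathcal M_\epsilon$ remain bounded, because the rows of $\mathcal M_\epsilon$ are restrictions of those of $\mathbb E\mathcal M$.

For such $\epsilon$, the matrix $\mathcal M-\mathcal M_\epsilon$ is thin by (i). By (3.6), the vector

$$\Phi=(\nabla\Theta)(X(\tau))-\mathcal M_\epsilon X(\tau)$$

has a thin Jacobian. For $t\ge2$ and typical $e$, fact (v) says that $(R_e^t,\dot\Phi_e)$ is asymptotically Gaussian and independent of $\xi_e$. The variable $X'_e$ is a centered function of $(R_e^t,\xi_e)$, and by (2.5) its derivative in $R_e^t$ has limiting mean zero. Gaussian integration by parts gives $\mathbb EX'_e\Phi_e\to0$. For $t=1$ the same holds because $X'_e$ depends on $\xi_e$ alone. Each atypical index contributes $O(1)$. This proves (3.7).

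The left side of (3.7) is $O(N)$ uniformly in $\tau$ in all our applications. Integrating over $[0,\pi/2]$ gives $\mathbb E\Theta(X^t)=\mathbb E\Theta(bG)+o(N)$. We use this for the following functions, whose Hessians are tame by (3.3).

1. $\Theta=\langle C,F\rangle$ with $C=\mathbb EF(X^t)$. In the matrix scheme $\|C\|=O(\sqrt n)$.
2. $\Theta=\operatorname{tr}(\mathcal S\nabla F)=\mathbb E_{G'}\langle\mathcal S^*G',\nabla F[G']\rangle$, where $G'$ is standard Gaussian. Both $G'$ and $\mathcal S^*G'$ have operator norm $O(\sqrt n)$.
3. $\Theta=\langle F-\bar F,\mathcal S(F-\bar F)\rangle$ with $\bar F=\mathbb EF(X(\tau))$. Here $(\mathcal S+\mathcal S^*)(F-\bar F)$ is a centered field. The dependence of $\bar F$ on $\tau$ contributes nothing to $\frac d{d\tau}\mathbb E\Theta$.
4. In the matrix scheme, $\Theta=n\sum_ih(\sigma_i)$, where the $\sigma_i$ are the singular values of the argument of $\psi$ in (2.2), and $h$ is even, smooth and compactly supported. The gradient of $\Theta$ has the same form as the nonlinear part of $\Psi$. In the vector scheme, $\Theta=\|\Psi\|^2$.

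**The Gaussian input.** The quarter-circle law, or a direct calculation in the vector scheme, gives

$$\mathbb E\langle G,\Psi(bG)\rangle=(b+o(1))N,\qquad \mathbb E\|\Psi(bG)\|_F^2=(a_0^2+b^2+o(1))N.$$

Also $\mathbb EF(bG)=0$, since $F$ is odd. Hence both $\mathbb E\nabla F(bG)$ and $\operatorname{Cov}F(bG)-a_0^2I$ have trace $o(N)$.

By orthogonal invariance of the $T^\perp$ block, both operators are bounded linear combinations of the identity and $\mathcal P_{T^\perp}$. By (1.3), all entries of $\mathcal P_{T^\perp}-\beta^2I$ are $o(1)$. So both operators are thin. The same holds in the vector scheme, with $P$ or $P'$ in place of $\mathcal P_{T^\perp}$ and $\beta$ in place of $\beta^2$.

Function 1 now gives part (b). Function 4, with $h$ approximating $|\psi|$ uniformly, gives the last assertions of the lemma. Functions 2 and 3, together with (ii), show that $\mathbb EJ_t$ and $\operatorname{Cov}(R^{t+1})-a_0^2I$ are thin. Then $J_t$ is thin by (i), and every $B_{t,k}$ is thin by (iv) and (3.6). This proves (3.4) for $t+1$. ∎

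### 3.3 Proof of Lemma 2.2

We first describe one step, valid when $K\le\log n$ and $1/\log n\le\sigma\le1$. Constants depend only on $\alpha$ and $\nu$. Each exceptional event in this step has probability at most $Cn\exp(-c\sigma^2n/K^2)$, so it is negligible in the $L^p$ estimates below for $p\le\log n$.

By concentration, every line of $(|Z|-1)_+$ has norm at most $2\sigma\sqrt n$. Thus $S=\{e:|Z_e|>2\}$ has at most $4\sigma^2n$ positions in each line. Soft threshold the entries of $Z$ at level $2$ and center the result, calling it $Z^\sharp$. Then $\|Z-Z^\sharp\|_\infty\le4$ always, and the lines of $Z^\sharp$ have norm at most $3\sigma\sqrt n$ outside the exceptional event.

Put $\beta_n=1-r/n$ and $\mathcal Q=\mathrm{Id}-\beta_n^{-2}\mathcal P_{T^\perp}$. With $A$ and $A'$ the two matrices in (1.3),

$$\mathcal Q_{(i,j),(k,l)}=\beta_n^{-1}\big(A_{ik}\mathbf 1_{j=l}+\mathbf 1_{i=k}A'_{jl}\big)-\beta_n^{-2}A_{ik}A'_{jl}.$$

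By (1.3), each row of $\mathcal Q$ restricted to $S$ has norm at most $C\sigma$. Since $\nabla Z_e^\sharp=0$ off $S$, we obtain $\|\nabla(\mathcal QZ^\sharp)_e\|\le CK\sigma$. By Poincaré's inequality and concentration, all lines of

$$Y=Z^\sharp-\mathcal QZ^\sharp\in T^\perp$$

have norm at most $CK\sigma\sqrt n$.

Take an odd, smooth, compactly supported $h$ with $h(u)=u$ on $[-1,1]$ and $|h|\le2$. Let $\Xi(Y)=Y-\sqrt n\,h(Y/\sqrt n)$. Let $\Pi$ and $\Pi'$ project onto the left and right singular vectors of $Y$ with singular value at least $\sqrt n$.

The Jacobian of $\Xi$ is self-adjoint and bounded, and it vanishes on matrices of the form $(I-\Pi)E(I-\Pi')$. The bound on the lines of $Y$ gives $\|\Pi e_i\|,\|\Pi'e_j\|\le CK\sigma$. Hence the gradient of $\Xi(Y)_{ij}$ with respect to the Gaussian vector has norm at most $CK^2\sigma$.

Define

$$Z'=\mathcal QZ^\sharp+\Xi(Y)-\mathbb E\,\Xi(Y).$$

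Then $Z^\sharp-Z'$ is the centered version of $\sqrt n\,h(Y/\sqrt n)$, so $Z-Z'\in4\mathcal B$ always. By (3.1),

$$\|Z'_e\|_{L^p}\le C\sqrt p\,K^2\sigma\qquad\text{for all } e \text{ and } 2\le p\le\log n. \tag{3.8}$$

Since $(|u|-1)_+^2\le u^4$, the centered matrix $2Z'$ satisfies the line condition of the lemma with new parameters

$$K'=C_1K,\qquad\sigma'=C_1K^4\sigma^2.$$

The quantity $C_1^5K^4\sigma$ is squared by this step. Take $c_0=1/(2C_1^5)$ and iterate. After $O(\log\log\log n)$ steps, $\sigma\le1/\log n$, while $K\le(\log\log n)^{O(1)}$.

Perform one more step with $\sigma=1/\log n$. By (3.8) with $p=\log n$, the final remainder has sup norm $o(1)$ with high probability. The removed terms sum to an element of $(4+2+1+\cdots)\mathcal B=8\mathcal B$. ∎

Call a centered matrix field *negligible* if the average of $\mathbb EZ_e^2$ over each line tends to zero, uniformly over lines. By Lemma 2.2, a negligible field lies in $\eta\mathcal B$ with high probability for every $\eta>0$. We use two sources of negligible fields:

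- a centered field supported on a deterministic set with $o(n)$ positions in each line;
- a product $AZB$, where $Z$ is a centered field, $A$ and $B$ are deterministic of bounded norm, and either all rows of $A$ or all columns of $B$ have norm $o(1)$.

Both follow from Poincaré's inequality.

### 3.4 Proof of Lemma 2.3

Lemma 2.1 allows a few entire lines to be atypical. We solve those lines separately and join the solutions. Cauchy–Schwarz gives

$$\alpha b^2/\beta\le a_0^2,\qquad b\le\beta^{3/2}\|\psi\|_\infty. \tag{3.9}$$

By the first inequality, the same entry rules can be used in the vector scheme (2.4).

**Step 1: the number of iterations.** Let $Z$ be the right side of (2.6). In either scheme, Lemma 2.1(a) and the Gaussian tail bound give, for typical $e$,

$$|\mathbb E\bar y_e-m_e|\le\eta,\qquad \mathbb E(|Z_e|/\eta-1)_+^2\le Ce^{-ct_0^2}, \tag{3.10}$$

with $C$ and $c$ independent of $t_0$. Call the other positions *bad*. The Lipschitz constant of $Z/\eta$ grows only exponentially in $t_0$. We can therefore fix $t_0$ so large that the bound in (3.10) meets the requirement of Lemma 2.2.

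**Step 2: the entrywise matrix.** In the matrix scheme, put $\bar M=\mathbb E\bar Y\in T^\perp$. By Lemma 2.1, there are deterministic sets $\mathcal I$ and $\mathcal J$ of $o(n)$ rows and columns such that every other line has $o(n)$ bad positions, and $\bar M$ has norm $o(\sqrt n)$ on it.

Run the matrix scheme with the true $z_e$ on $\mathcal I^c\times\mathcal J^c$. For each $i\in\mathcal I$, run a vector scheme on row $i$ with the true $z_e$ on $\{i\}\times\mathcal J^c$. Treat the columns in $\mathcal J$ in the same way. All other variables are fresh copies, so the runs are independent.

Define $y_e$ to be the output $\bar y_e$ of the run that used the true $z_e$. At bad positions and on $\mathcal I\times\mathcal J$, use $y_e=\mathbb E_gf_e(g,z_e)$ instead. Then $y$ obeys the convex hull condition, and $\|\mathbb Ey-m\|_\infty\le\eta$.

Let $Y_1$ have the row outputs $\bar Y$ as its rows in $\mathcal I$, and zero rows elsewhere. Define $Y_2$ likewise from the column outputs. Both are centered, with $Y_1=Y_1P'$ and $Y_2=PY_2$. Writing $P_{\mathcal I}$ for coordinate projection, put

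$$\hat Y=P_{\mathcal I^c}(\bar Y-\bar M)P_{\mathcal J^c}+Y_1P_{\mathcal J^c}+P_{\mathcal I^c}Y_2.$$

The field $\dot y-\hat Y$ is the sum of a field obeying the tail bound in (3.10) at every position and a field supported on $o(n)$ positions in each line. Hence $\dot y-\hat Y\in10\eta\mathcal B$ with high probability.

**Step 3: moving into $T^\perp$.** Let $\Pi\preceq P$ be the spectral projection of $PP_{\mathcal I}P+\bar M\bar M^*/n$ onto $[\epsilon_n,\infty)$. By (1.3), the diagonal entries of this matrix outside $\mathcal I$ are $o(1)$. If $\epsilon_n\to0$ slowly enough, then

$$\max_{k\notin\mathcal I}\|\Pi e_k\|=o(1),\qquad \max_{i\in\mathcal I}\|(P-\Pi)e_i\|\le\sqrt{\epsilon_n},\qquad \|(P-\Pi)\bar M\|\le\sqrt{\epsilon_nn}.$$

Using (1.3) again, all rows of $(P-\Pi)-P_{\mathcal I^c}P$ and of $\beta^{-1}\Pi P_{\mathcal I}-P_{\mathcal I}$ have norm $o(1)$. Define $\Pi'\preceq P'$ symmetrically. Then $\hat Y$ differs by a negligible field from $A_0+A_1+A_2$, where

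$$A_0=(P-\Pi)(\bar Y-\bar M)(P'-\Pi'),\qquad A_1=\beta^{-1}\Pi Y_1(P'-\Pi'),\qquad A_2=\beta^{-1}(P-\Pi)Y_2\Pi'.$$

All three lie in $T^\perp$, and $\|A_0\|\le(\|\psi\|_\infty+o(1))\sqrt n$.

The rows of $Y_1$ are independent and centered. By Lemma 2.1, every unit vector $u$ satisfies $\mathbb E\|u^*Y_1\|^2\le(b^2/\beta+o(1))n$. Concentration and a net of size $e^{o(n)}$ in $\mathbb R^{\mathcal I}$ give $\|Y_1\|\le(b/\sqrt\beta+o(1))\sqrt n$ with high probability. By (3.9), $A_1$ obeys the same norm bound as $A_0$, and so does $A_2$.

**Step 4: making the three pieces orthogonal.** For a fixed unit vector $v$, Poincaré's inequality gives $\mathbb E\|Y_1v\|^2=O(|\mathcal I|)$. By concentration, all columns of $A_1$ have norm $o(\sqrt n)$ with high probability, and likewise all rows of $A_2$.

Let $\Pi_1$ project onto the right singular vectors of $A_1$ with singular value at least $\epsilon'_n\sqrt n$. Define $\Pi_2$ from the left singular vectors of $A_2$. If $\epsilon_n'\to0$ slowly enough, both projections have diagonal $o(1)$ with high probability. Put

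$$Y=(I-\Pi_2)A_0(I-\Pi_1)+A_1\Pi_1+\Pi_2A_2\in T^\perp.$$

The three summands have mutually orthogonal row spaces and mutually orthogonal column spaces. Hence $\|Y\|\le(\|\psi\|_\infty+o(1))\sqrt n$.

Conditionally on the vector runs, the change made to $A_0$ is a negligible field. The changes made to $A_1$ and $A_2$ lie in $\epsilon'_n\mathcal B$. Altogether, $y-m-Y\in12\eta\mathcal B$ with high probability. Add the $T^\perp$ part of this error to $Y$, and replace $\eta$ by $\eta/13$. ∎

### 3.5 Proof of Lemma 2.4

Write $\Gamma=\Gamma_1\cup\Gamma_2$, where $\Gamma_1$ and $\Gamma_2$ are independent Bernoulli sets with parameters $p_1\in(\theta,p)$ and $q>0$. Generate $\Gamma_1$ by asking that the first coordinate of $z_e$ lie in an interval of measure $p_1$. Let $\zeta_e$ be the hyperbolic tangent of the second coordinate.

Take a spectral rule $(0,\psi)$ with $\psi(x)=x$ on $[0,2]$, so that $b^2=\beta^3$ and $\|\phi\|^2=\beta$. Take

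$$f=\chi(z)h(g)+\epsilon_0\zeta.$$

Here $\chi$ is smooth, supported in the interval and close to its indicator; $h$ is odd, bounded and close in $L^2$ to a multiple of $g$; and $\epsilon_0>0$ is small. We can arrange that $\operatorname{Var}f=\beta$, with $(\mathbb Egf)^2$ arbitrarily close to $p_1\beta$. Since $p_1+\beta^2>1$, the rules are matched, and $m=0$.

Consider the symmetric set

$$\mathcal H=\{H:\ \|H\|_1=1,\ \|\mathcal P_{\Gamma_1}H\|_1+\sqrt n\|PHP'\|_*\le\eta\},$$

which depends only on $\Gamma_1$. Lemma 2.3 writes $\epsilon_0\zeta$, with high probability, as a sum of three terms: a matrix with bounded entries supported on $\Gamma_1$, an element of $T^\perp$ of norm $O(\sqrt n)$, and a matrix of sup norm at most $\eta$. Since $|\langle\zeta,H\rangle|\le1$ on $\mathcal H$,

$$\mathbb E\sup_{\mathcal H}|\langle\zeta,H\rangle|\le C\eta+o(1),$$

with $C$ independent of $\eta\le1$. By Jensen's inequality, the same bound holds, with another constant, for independent random signs $\varepsilon$ in place of $\zeta$.

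Symmetrization and the contraction principle [24] now give

$$\mathbb E\sup_{\mathcal H}\big|\,\|\mathcal P_{\Gamma_2}H\|_1-q\,\big|\le4\,\mathbb E\sup_{\mathcal H}|\langle\varepsilon,H\rangle|\le C'\eta+o(1).$$

For small $\eta$, Markov's inequality shows that $\|\mathcal P_{\Gamma_2}H\|_1\ge q/2$ on $\mathcal H$ with probability at least $1-\epsilon-o(1)$. The lemma follows with $C_\epsilon=\max(1/\eta,2/q)$. ∎

## 4 Proofs of Failure

### 4.1 Proof of Theorem 1.2(b)

**Self-duality.** For $f\in L^2(g,\omega)$ and a pair $\phi$, write $a=\mathbb Egf$ and $b=\langle\phi,\gamma\rangle$. The inequalities

$$\|\dot f-ag\|_{L^2}\le b,\qquad \|\phi-b\gamma\|\le a, \tag{4.1}$$

together with $\mathbb Ef=0$, define a closed convex cone. It is a product of two Lorentz cones, so it is self-dual within the subspace $\mathbb Ef=0$.

The inequalities (4.1) imply $\max(\operatorname{Var}f,\|\phi\|^2)\le a^2+b^2$. Since $\Delta(\alpha,w)<0$, the cone is therefore disjoint from the weakly compact convex set

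$$\{(y-w,(0,\psi)):\ y\in\mathcal K_\omega,\ |\psi|\le1\}.$$

Separation gives a pair $(h,(c,\psi))$ that obeys (4.1), with $\mathbb Eh$ unrestricted, such that

$$\mathbb E\max_{y\in\mathcal K_\omega}hy-w\,\mathbb Eh+\beta\,\mathbb E|\psi|<0.$$

Put $f(g,\omega)=-h(-g,\omega)$ and $\phi=(c,\psi)$. This pair also obeys (4.1), and

$$\mathbb E\max_{y\in\mathcal K_\omega}(-fy)+w\,\mathbb Ef+\beta\,\mathbb E|\psi|<0. \tag{4.2}$$

Adding a small multiple of $(g,\gamma)$ makes (4.1) strict. After approximation in $L^2$, we may assume that $f=f(g,z)$ is an entry rule matched to a spectral rule $\phi$, and that (4.2) still holds.

**A descent direction.** Run the matrix scheme with $f_e=s_ef(s_eg,z)$, and put

$$H=(\mathbb Ef)\,s+\bar Y.$$

By (2.6) and Lemma 2.1, $\mathbb E\|H-\bar y\|_F\le(2a_0/t_0+o(1))n$. Lemma 2.1, convexity and the hypotheses on $s$ give

$$\begin{aligned}
\mathbb E\langle W,H\rangle&=(w\,\mathbb Ef+o(1))\,n^2,\\
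\sqrt n\,\mathbb E\|PHP'\|_*&\le(\beta\,\mathbb E|\psi|+o(1))\,n^2,\\
\mathbb E\sum_e\ell_e(H_e)&\le\Big(\mathbb E\max_{y\in\mathcal K_\omega}(-fy)+2\kappa a_0/t_0+o(1)\Big)n^2.
\end{aligned}$$

The last line uses that $\ell_e$ is convex and $\kappa$-Lipschitz, and that $\tilde f_e$ is a conditional expectation of $f_e$. For a large fixed $t_0$, (4.2) yields $\mathbb E\mathcal D(H)\le-c_1n^2$ with $c_1>0$. Also $\mathbb E\|H\|_F^2=O(n^2)$.

**Concentration.** Let $d$ be the Frobenius distance between the sets

$$\prod_es_e\mathcal K_{\omega_e}\qquad\text{and}\qquad\{W+Y:\ Y\in T^\perp,\ \|Y\|\le\sqrt n\}.$$

By the subgradient criterion, $L_0$ is a minimizer exactly when $d=0$. From (2.1), $\mathcal D(H)\ge-d\|H\|_F$, so $\mathbb Ed^2\ge c_2n^2$ with $c_2>0$.

The distance $d$ is a convex Lipschitz function of the endpoints of the intervals $s_e\mathcal K_{\omega_e}$. These are independent bounded pairs, so the one-sided Efron–Stein inequality gives $\operatorname{Var}d=O(1)$. Hence $d>0$ with high probability. ∎

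### 4.2 Proof of Theorem 1.1(b)

For $\alpha=0$, apply Theorem 1.2(b) to the all-ones matrix with constant signs.

For $\alpha>0$, upper semicontinuity gives a positive dyadic rational $\alpha'=q/l\le\alpha$ with $\Delta(\alpha',-\sqrt{\alpha'})<0$. Let $E$ consist of $q$ columns of an $l\times l$ Hadamard matrix, divided by $\sqrt l$. Define $ql\times q^2$ matrices by

$$(U_0)_{(i,u),(j,k)}=\mathbf 1_{i=j}E_{uk},\qquad (V_0)_{(i,u),(j,k)}=\mathbf 1_{i=k}E_{uj}.$$

Their columns are orthonormal, their rows have squared norm $\alpha'$, and every entry of $U_0V_0^*$ equals $\pm1/l$.

When $d$ is a power of $4$, the space $\mathbb R^d$ has $d/2+1$ orthonormal bases such that vectors from different bases have inner product $\pm d^{-1/2}$ [25]. For large $d$, take $2ql$ of these bases as the rows of orthogonal matrices $O_1,\dots,O_{ql},O'_1,\dots,O'_{ql}$. Set

$$U=\operatorname{diag}(O_i)\,(U_0\otimes I_d),\qquad V=\operatorname{diag}(O_i')\,(V_0\otimes I_d),\qquad L_0=UV^*.$$

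Then $n=qld$, $r=\alpha'n$, and $|W_e|=\sqrt{\alpha'}$ for all $e$. Both $UU^*$ and $VV^*$ have diagonal $\alpha'$ and off-diagonal entries of modulus at most $\sqrt{ql/n}$. So $\mu=1$ and (1.3) holds.

Finally, take $s=-W/\sqrt{\alpha'}$. Then $PsP'=0$, and Theorem 1.2(b) applies with $w=-\sqrt{\alpha'}$. ∎

## 5 Discussion

Under (1.3), the worst-case behavior of PCP is governed by the single ratio $\mu r/n$, and its boundary is the curve on which (1.4) changes sign.

The results also bear on the coherent-sign experiment of [1], whose corner at small rank the authors found puzzling. If $L_0$ is incoherent of rank one with no zero entry, then $\operatorname{sgn}L_0$ has rank one. By Theorem 1.2, it is a worst possible sign pattern. So coherent signs must lower the threshold at the smallest rank, whatever they do at larger ranks. We have not computed the rest of that diagram, where the entries of $UV^*$ have unequal magnitudes.

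Several questions remain. Our results concern square matrices and give no rate of convergence. For $\mu>1$ at linear rank, Theorem 1.1 is sharp over the class but need not be sharp for a given matrix. Signs chosen after the support is revealed are outside our model.

## 6 Appendix: the critical fraction

Take $\pi_+=\rho$, $\pi_0=1-\rho$ and $w=-\sqrt\alpha$. We show that $\Delta\ge0$ at $\rho$ implies $\Delta>0$ at every $\rho'<\rho$. It follows that $\rho_*(\alpha)=\sup\{\rho:\Delta\ge0\}$, taken to be $0$ if the set is empty, separates the two signs.

Let $(y,\psi)$ be optimal at $\rho$, with $a,b\ge0$. At $\rho'$, use $\tau y+(1-\tau)\kappa$ on the clean state, where $\tau=(1-\rho)/(1-\rho')$. This preserves the mean and $a$. It strictly reduces the variance, because $w\le0$ rules out $y\equiv\kappa$. The new conditional mean lies in $(-\kappa,\kappa)$.

If $a=0$, replace the new rule on the clean state by its conditional mean plus a small multiple of $\operatorname{sgn}g$. In either case we now have $a>0$ and $\operatorname{Var}y<a^2+b^2$. Shrinking $\psi$ slightly makes $\beta\mathbb E\psi^2-b^2\le a^2$ strict as well. Thus $\Delta>0$ at $\rho'$.

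Finally, suppose $\sqrt\alpha<\kappa$. On the clean state take $y=c(w)+\epsilon h(g)$, with $h$ odd, bounded and close to $g$ in $L^2$. Take $\psi$ linear with $\beta\mathbb E\psi^2=\operatorname{Var}y$, so that $b^2=\beta^2\operatorname{Var}y$. For small $\epsilon$ and then small $\rho$, these rules are admissible and $a^2/\operatorname{Var}y$ is as close to $1$ as we like. Hence $\rho_*(\alpha)>0$.
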